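\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Tsp}{{\mathcal T}}
\newcommand{\s}{{\widehat S}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\DeclareMathOperator{\RI}{RI}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\hm}{hm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{Two-dimensional random interlacements:
a counting argument for the critical vacant set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof that the vacant set of
two-dimensional random interlacements is a.s.\ infinite at the
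critical level $\alpha=1$. It rests on an explicit change of measure
and Chebyshev's inequality, and needs no cover time estimate,
coupling, or zero-one law. We also include a short proof of the
zero-one law for tail events.
\end{abstract}

Random interlacements on~$\Z^2$ form a Poisson cloud of doubly
infinite random walk trajectories, all conditioned to avoid the
origin. The intensity of the cloud is proportional to a parameter
$\alpha>0$, the \emph{level}, and the sites missed by every
trajectory are said to be \emph{vacant}. Comets, Popov and
Vachkovskaia~\cite{CPV16} introduced the model and proved that the
number of vacant sites is a.s.\ infinite for $\alpha<1$ and a.s.\
finite for $\alpha>1$. The subject of this note is the remaining case:

\begin{theo}[\cite{CP17,CP24}]
\label{t_critical}
At level $\alpha=1$, the set of vacant sites is a.s.\ infinite.
\end{theo}

This is Theorem~1.2 of Comets and Popov~\cite{CP17}, whose proof was
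corrected and simplified by Collin and Popov~\cite{CP24}. The
argument of~\cite{CP24} starts from Abe's theorem~\cite{A21} on the
second-order term of the cover time of the torus. It transfers that
result by soft local times to independent excursions, then to the
excursions of the interlacements at a distant disk, and it concludes
with a 0-1 law. The proof below uses none of these tools: its inputs
are the definition of the model and the standard
formulas~\eqref{eq_a}--\eqref{eq_escape}. Since the 0-1 law is the
second main result of~\cite{CP24}, we prove it as well, separately
(Theorem~\ref{t_01}).

Let us fix the notation and state the facts we use; they can be found
in Section~2.1 of~\cite{CPV16} (see also Sections~4.4 and~6.6
of~\cite{LL10}). We write $x\sim y$ for neighbouring sites,
$\B(r)=\{x\in\Z^2:\|x\|\leq r\}$ for the Euclidean disk, and
$\partial K$ for the set of sites of~$K$ with a neighbour outside~$K$.
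The potential kernel~$a$ of simple random walk (SRW) vanishes at the
origin, is positive and harmonic elsewhere, and satisfies
\begin{equation}
\label{eq_a}
 a(x)=\frac{2}{\pi}\ln\|x\|+O(1),\qquad x\neq 0.
\end{equation}
For a finite nonempty $K\subset\Z^2$, the harmonic measure~$\hm_K$ is
the entrance law of SRW from infinity. It is a probability measure
on~$\partial K$, which we extend by zero to~$\Z^2$, and
$\hm_{K-x}(y-x)=\hm_K(y)$. The capacity of~$K$ is
\begin{equation}
\label{eq_cap}
 \capa(K)=\sum_{y\in K}\hm_K(y)\,a(y-x),\qquad x\in K;
\end{equation}
the sum is the same for all $x\in K$. Thus the capacity is
translation invariant, and it is positive when $|K|\geq 2$.

The conditioned walk~$\s$ jumps from $x\neq 0$ to $y\sim x$ with
probability $\frac{a(y)}{4a(x)}$. It is transient and, for finite
$K\ni 0$ and $y\in K\setminus\{0\}$,
\begin{equation}
\label{eq_escape}
 \IP_y\big[\s_i\notin K\text{ for all }i\geq 1\big]
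 =\frac{\hm_K(y)}{a(y)}
\end{equation}
(see the proof of Proposition~2.2 of~\cite{CPV16}). The process
$\RI(\alpha)$ is the Poisson point process of trajectories, taken
modulo time shift, that the construction of~\cite{S10,Tei09}
associates with~$\s$. It is characterized as follows. For every finite
$K\ni 0$, the number~$N_K$ of trajectories that hit~$K$ is Poisson
with mean $\pi\alpha\capa(K)$. Given~$N_K$, these trajectories are
independent. Each one first enters~$K$ at~$y$ with probability
$a(y)\hm_K(y)/\capa(K)$ and then moves as~$\s$; its past, read
backwards from~$y$, is an independent copy of~$\s$ conditioned not to
return to~$K$. As in~\cite{CP24}, the piece of a trajectory from its
first to its last visit to~$K$ is called its \emph{inner part}. The
vacant set, which contains the origin, is denoted by~$\V^\alpha$.

Here is the idea of the proof. Translate the interlacements so that
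they avoid a site $x\in K$ instead of the origin, and try to
recover~$x$ from the inner parts. If there are few vacant sites, this
is easy, because $x$ is one of them. On the other hand, locating a
site of~$K$ takes $\ln|K|$ units of information, and we will see that
an inner part carries at most about one unit. For a disk of radius~$n$
and $\alpha=1$, both $\ln|K|$ and the mean number of trajectories
equal $2\ln n+O(1)$. So there must be many vacant sites when the
number of trajectories is a few standard deviations below its mean.

That such downward fluctuations are responsible for
Theorem~\ref{t_critical} was discovered in~\cite{CP17}, and
formula~\eqref{eq_px} below is a pathwise form of the conditional
translation invariance of~\cite{CPV16}. The counting step is the
usual proof of the strong converse to the channel coding theorem, a
result of Wolfowitz~\cite{W57}. Changes of measure indexed by a
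distinguished point are also familiar from branching
processes~\cite{LPP95} and Gaussian extremes~\cite{DY14}.

\begin{proof}[Proof of Theorem~\ref{t_critical}]
Let $\alpha=1$. Fix $\lambda>0$ and, for large integers~$n$, put
\[
 \ell=2\ln n,\qquad k_n=\big\lfloor \ell-3\lambda\sqrt{\ell}\big\rfloor .
\]
By~\eqref{eq_a} and~\eqref{eq_cap}, we have
$\pi\capa(\B(n))=\ell+O(1)$. For sites $x_n\in\B(n/2)$, to be chosen
later, define
\[
 K_n=\B(n)-x_n,\qquad A_n=\{N_{K_n}\leq k_n\},
\]
so that $\B(n/2)\subset K_n\subset\B(2n)$.

We first check that, whatever the choice of~$(x_n)$,
\begin{equation}
\label{eq_mixing}
 \lim_{n\to\infty}\IP[E\mid A_n]=\IP[E]
 \qquad\text{for every event }E;
\end{equation}
this is R\'enyi's mixing property of the central limit
theorem~\cite{R58}. Let~$\G_r$ be the sigma-algebra generated by the
trajectories that hit~$\B(r)$. For fixed~$r$ and $n\geq 2r$, the
variable $N_{K_n}-N_{\B(r)}$ is independent of~$\G_r$ and is Poisson
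with mean $\ell+O(1)$. Hence $\IP[A_n\mid\G_r]\to\Phi(-3\lambda)>0$
a.s., where~$\Phi$ is the standard normal distribution function. It
follows that $\IP[E\cap A_n]\to\IP[E]\Phi(-3\lambda)$ for all~$E$ in
the algebra $\bigcup_r\G_r$. This algebra generates all events, so the
convergence extends to every~$E$ by approximation, which
gives~\eqref{eq_mixing}.

It remains to choose~$x_n$ so that, given~$A_n$, the set~$K_n$ is
likely to contain many vacant sites. This is the purpose of the
following inequality.

\begin{prop}
\label{p_count}
Let $K\subset\Z^2$ be finite with $|K|\geq 2$, and set $c=\capa(K)$
and $D=\max_{x,y\in K}a(y-x)$. For every integer $k\geq 0$ and all
$M,t>0$,
\begin{equation}
\label{eq_count}
 \sum_{x\in K}\IP\big[|\V^\alpha\cap(K-x)|\leq M \bigm| N_{K-x}\leq k\big]
 \leq \frac{k|K|}{t^2}+M\Big(\frac{D}{c}\Big)^{k}e^{k+t},
\end{equation}
at any level $\alpha>0$.
\end{prop}

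\begin{proof}
The law of~$N_{K-x}$ does not depend on~$x$, and the right-hand side
increases with~$k$ because $D\geq c$ by~\eqref{eq_cap}. It is
therefore enough to prove~\eqref{eq_count} with the condition
$N_{K-x}=k$. We abbreviate $h=\hm_K$ and proceed in three steps: we
write down the law of an inner part, compare it with a law that does
not depend on~$x$, and sum over~$x$.

\smallskip
\noindent
\textit{Step 1.}
Fix $x\in K$. Take a trajectory that hits $K-x$, translate it by~$x$,
and let~$p_x$ be the law of its inner part with respect to~$K$. This
law is carried by the nearest-neighbour paths $w=(w_0,\ldots,w_m)$,
$m\geq 0$, that have both ends in~$K$ and avoid~$x$. To produce~$w$,
the trajectory has to enter~$K$ at~$w_0$, follow~$w$, and never return
to~$K$ afterwards. By~\eqref{eq_escape},
\begin{align}
 p_x(w)
 &=\frac{a(w_0-x)h(w_0)}{c}\times
   \frac{a(w_m-x)}{4^m a(w_0-x)}\times\frac{h(w_m)}{a(w_m-x)}
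 \nonumber\\
 &=\frac{h(w_0)h(w_m)}{4^m c}.
 \label{eq_px}
\end{align}
So $p_x(w)$ depends on~$x$ only through the requirement that~$w$
avoid~$x$.

\smallskip
\noindent
\textit{Step 2.}
Start a SRW from the distribution~$h$ and, at each time $i\geq 0$,
stop it with probability $\frac{h(y)}{D+h(y)}$, where~$y$ is its
current position. By recurrence it is eventually stopped. The law~$q$
of the resulting path is
\[
 q(w)=\frac{h(w_0)h(w_m)}{4^m D}
      \prod_{i=0}^{m}\Big(1+\frac{h(w_i)}{D}\Big)^{-1}.
\]
For $y\neq x$ put $\eta_x(y)=h(y)/a(y-x)$. Since~$h$ vanishes
outside~$K$, we have $1+h(y)/D\leq e^{\eta_x(y)}$. Comparing
with~\eqref{eq_px}, we get, for~$w$ avoiding~$x$,
\begin{equation}
\label{eq_density}
 p_x(w)\leq\frac{D}{c}\,e^{Z_x(w)}q(w),
 \qquad\text{where } Z_x(w)=\sum_{i=0}^{m}\eta_x(w_i).
\end{equation}

We claim that, under~$p_x$,
\begin{equation}
\label{eq_moments}
 Z_x\text{ has mean $1$ and variance at most $1$.}
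\end{equation}
Indeed, let $X=x+\s$. By~\eqref{eq_escape}, $\eta_x(y)$ is the
probability that~$X$, started at~$y$, makes its last visit to~$K$ at
time~$0$. Hence, for every $y\neq x$,
\[
 \IE_y\sum_{i\geq 0}\eta_x(X_i)
 =\sum_{i\geq 0}\IP_y[\text{the last visit of $X$ to $K$ is at time }i]
 \leq 1,
\]
with equality for $y\in K$, by transience. If~$X$ starts from the
entrance point of the trajectory, then $Z_x=\sum_{i\geq0}\eta_x(X_i)$,
as~$\eta_x$ vanishes outside~$K$. So $\IE Z_x=1$ and, by the Markov
property at time~$i$,
\[
 \IE Z_x^2\leq 2\sum_{i\geq 0}
   \IE\Big[\eta_x(X_i)\sum_{j\geq i}\eta_x(X_j)\Big]\leq 2\,\IE Z_x=2 .
\]
This proves~\eqref{eq_moments}.

\smallskip
\noindent
\textit{Step 3.}
For a $k$-tuple of paths, let~$U$ be the set of sites of~$K$ that none
of them visits. Given $N_{K-x}=k$, the variable $|\V^\alpha\cap(K-x)|$
has the law of~$|U|$ under~$p_x^{\otimes k}$, and under this measure
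$x\in U$ a.s. By~\eqref{eq_moments} and Chebyshev's inequality, the
sum of~$Z_x$ over the~$k$ paths exceeds $k+t$ with probability at
most~$k/t^2$. When it does not, we apply~\eqref{eq_density} to each
path. This yields
\[
 p_x^{\otimes k}\big[|U|\leq M\big]
 \leq\frac{k}{t^2}+\Big(\frac{D}{c}\Big)^{k}e^{k+t}\,
   q^{\otimes k}\big[x\in U,\ |U|\leq M\big].
\]
Each $k$-tuple belongs to at most~$M$ of the events
$\{x\in U,\ |U|\leq M\}$, $x\in K$, so their
$q^{\otimes k}$-probabilities add up to at most~$M$. Summing over~$x$
proves Proposition~\ref{p_count}.
\end{proof}

We return to Theorem~\ref{t_critical} and apply the proposition with
\[
 K=\B(n),\qquad k=k_n,\qquad t=\lambda\sqrt{\ell},\qquad
 M=e^{\lambda\sqrt{\ell}}.
\]
Both~$\pi c$ and~$\pi D$ equal $\ell+O(1)$, and $k\leq\ell$, so
$(D/c)^k=O(1)$. Also, $k/t^2\leq\lambda^{-2}$ and
$Me^{k+t}\leq n^2e^{-\lambda\sqrt{\ell}}$. The right-hand side
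of~\eqref{eq_count} is thus at most $(\lambda^{-2}+o(1))|\B(n)|$.
Since $|\B(n)|/|\B(n/2)|\to 4$, for all large~$n$ we can choose
$x_n\in\B(n/2)$ such that
\begin{equation}
\label{eq_good}
 \IP\big[|\V^1\cap K_n|\leq e^{\lambda\sqrt{\ell}}\bigm| A_n\big]
 \leq\frac{5}{\lambda^2}.
\end{equation}
For a fixed integer~$j$, the event $E=\{|\V^1|\leq j\}$ is contained
in the event estimated in~\eqref{eq_good} once~$n$ is large.
By~\eqref{eq_mixing}, $\IP[E]\leq 5/\lambda^2$. As~$\lambda$ was
arbitrary, $\IP[|\V^1|\leq j]=0$ for every~$j$, and
Theorem~\ref{t_critical} follows.
\end{proof}

\begin{rem}
The same proof gives the stronger statement
\[
 \limsup_{r\to\infty}\frac{\ln|\V^1\cap\B(r)|}{\sqrt{\ln r}}=\infty
 \qquad\text{a.s.}
\]
Indeed, let~$E$ be the event that
$\ln|\V^1\cap\B(r)|\leq j\sqrt{\ln r}$ for all $r\geq 2$. Since
$K_n\subset\B(2n)$, it is contained in the event estimated
in~\eqref{eq_good} whenever $\lambda\geq j$. So again $\IP[E]=0$ for
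every~$j$.
\end{rem}

We now turn to the 0-1 law, with tail events defined as
in~\cite{CP24}. Let~$\I$ be the collection of trajectories
of~$\RI(\alpha)$. For a finite $F\subset\Z^2$, a \emph{noodle} on~$F$
is a maximal stretch of consecutive sites of a trajectory that lies
in~$F$, and $\I(F)$ is the multiset of all noodles on~$F$. Let~$\F_n$
be the sigma-algebra generated by the variables~$\I(F)$, where~$F$
ranges over the finite subsets of $\Theta_n=\Z^2\setminus\B(n-1)$, and
let $\Tsp=\bigcap_{n\geq 1}\F_n$.

\begin{theo}[\cite{CP24}]
\label{t_01}
For every $\alpha>0$, each event of~$\Tsp$ has probability~$0$ or~$1$.
\end{theo}

The proof in~\cite{CP24} builds a quantitative coupling of two
interlacement processes. Collin~\cite{C26} has since obtained a 0-1
law on every transient weighted graph whose walk has a trivial
invariant sigma-algebra, that is, the Liouville property. We take the
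decomposition of trajectories from~\cite{CP24} and the use of a
Liouville property from~\cite{C26}, and conclude by martingale
convergence.

\begin{proof}
Let $Q=Q_r=[-r,r]^2\cap\Z^2$, where $r\geq 1$ is an integer. By the
\emph{escape walk} we mean~$\s$ conditioned to avoid~$Q$ at all
positive times. Set $u=0$ on~$Q$ and
$u(y)=a(y)\IP_y[\s\text{ never visits }Q]$ for $y\notin Q$.
Outside~$Q$, the function~$u$ is harmonic for SRW, and it is positive
there because~$\s$ is transient and $\Z^2\setminus Q$ is connected.
The escape walk is the Markov chain on
$\partial Q\cup(\Z^2\setminus Q)$ that jumps to a neighbour~$z$ with
probability proportional to~$u(z)$. We need the following classical
fact.

\begin{lem}
\label{l_Liouville}
Every bounded harmonic function~$g$ of the escape walk is constant.
\end{lem}

\begin{proof}
Write $\Delta f(x)=\frac14\sum_{y\sim x}f(y)-f(x)$, and recall that
$\Delta a=\mathbf 1_{\{0\}}$. Let~$L$ be the vector space of
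functions~$f$ on~$\Z^2$ that vanish on~$Q$, satisfy $\Delta f=0$
outside~$Q$, and grow at most logarithmically. For $f\in L$, the
function $f-\sum_{y\in Q}\Delta f(y)\,a(\cdot-y)$ is harmonic on all
of~$\Z^2$ and grows sublinearly. It is therefore constant (this is
Liouville's theorem, which follows from the difference estimates in
Section~6.3 of~\cite{LL10}). By~\eqref{eq_a},
\[
 f=b(f)\,a+O(1),\qquad\text{where } b(f)=\sum_{y\in Q}\Delta f(y).
\]
If $b(f)=0$, then~$f$ is bounded, so $f=0$ by optional stopping and
the recurrence of SRW. Hence $\dim L\leq 1$. Both~$u$ and~$gu$
(extended by zero to~$Q$) belong to~$L$, so~$g$ is constant
outside~$Q$. By harmonicity it takes the same value on~$\partial Q$.
\end{proof}

Let $E\in\Tsp$. For each~$n$, we can write~$\mathbf 1_E$ as a
measurable $\{0,1\}$-valued function~$\varphi_n$ of the noodles on the
finite subsets of~$\Theta_n$. Noodles make sense for any family of
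one-sided or two-sided paths that makes finitely many visits in total
to each site, so $\varphi=\limsup_n\varphi_n$ is defined on all such
families. We have $\varphi(\I)=\mathbf 1_E$, and~$\varphi$ does not
change when a finite piece is cut out of a path.

Let~$\HH_r$ be the sigma-algebra generated by the multiset of inner
parts with respect to~$Q_r$. Condition on~$\HH_r$, and let
$y_1,\ldots,y_{2k}$ be the endpoints of the $k=N_{Q_r}$ inner parts,
with the initial points listed first. By the Markov property, the rest
of~$\I$ consists of $2k$ independent escape walks started at these
points (the first~$k$ traversed backwards) and of the independent
process of trajectories that miss~$Q_r$. Let $g(y_1,\ldots,y_{2k})$ be
the expectation of~$\varphi$ on such a family; this makes sense for
arbitrary starting points in the state space of the escape walk.
As~$\varphi$ ignores the inner parts,
\[
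 \IP[E\mid\HH_r]=g(y_1,\ldots,y_{2k}).
\]
It also ignores the first site of each escape walk, so~$g$ is harmonic
for that walk in each variable. By Lemma~\ref{l_Liouville}, $g$ is a
constant that depends only on~$r$ and~$k$. In other words,
$\IP[E\mid\HH_r]=f_r(N_{Q_r})$ for a deterministic function~$f_r$.

The sigma-algebras~$\HH_r$ increase with~$r$, and $\I(F)$ is
$\HH_r$-measurable when $F\subset Q_r$. By martingale convergence,
$f_r(N_{Q_r})\to\mathbf 1_E$ a.s. Finally, the sequence
$(N_{Q_r})_{r\geq 1}$ has independent Poisson increments. It thus has
the law of $(\Pi(t_r))_{r\geq 1}$, where~$\Pi$ is a Poisson process of
rate one and $t_r=\pi\alpha\capa(Q_r)\to\infty$, so that
\[
 \IP[E]=\IP\big[f_r(\Pi(t_r))\to 1\text{ as }r\to\infty\big].
\]
The last event is invariant under finite permutations of the i.i.d.\
pieces of~$\Pi$ on the unit time intervals. By the Hewitt--Savage law,
its probability is~$0$ or~$1$, which proves Theorem~\ref{t_01}.
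\end{proof}

\end{document}
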